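\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\bHom}{\overline{\mathrm{Hom}}}
\newcommand{\bIrr}{\overline{\mathrm{Irr}}}
\newcommand{\bIrrp}{\overline{\mathrm{Irr}}^{+}}
\newcommand{\K}{K^{\mathrm{def}}}
\newcommand{\Rdef}{R^{\mathrm{def}}}

\begin{document}

\title[Cells for representations of virtually abelian groups]{Explicit cells for the irreducible representations of virtually abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a group containing $\bbZ^k$ with finite index. Ramras showed that the one-point compactification of the moduli space of irreducible $U(n)$--representations of $\Gamma$ is a CW complex of dimension at most $k$, and deduced a periodicity theorem for deformation $K$--theory. We give a short, elementary proof by writing down the cells. They lie over the simplices of an invariant triangulation of the character torus, and their characteristic maps are given by a single formula. The construction uses neither real algebraic geometry nor projective representations.
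\end{abstract}

\maketitle

\section{Introduction}

The deformation $K$--theory $\K(\Gamma)$ of a discrete group $\Gamma$ is a spectrum assembled from the spaces $\Hom(\Gamma,U(n))$. It is a module over connective complex $K$--theory, so it carries a Bott map $\beta\colon\Sigma^2\K(\Gamma)\to\K(\Gamma)$ \cite{Lawson-prod}. Call $\Gamma$ \emph{virtually $\bbZ^k$} if it has a subgroup of finite index isomorphic to $\bbZ^k$; crystallographic groups of dimension $k$ are examples. Ramras \cite[Theorem 1.1]{Ramras} proved that for these groups the Bott map is invertible in high degrees.

\begin{theorem}[Section \ref{period}]\label{periodicity}
Let $\Gamma$ be virtually $\bbZ^k$, with $k\geq0$. Then $\beta_*\colon\pi_j\K(\Gamma)\to\pi_{j+2}\K(\Gamma)$ is bijective for $j>k-2$ and injective for $j=k-2$.
\end{theorem}

Two general cofiber sequences of Lawson \cite{Lawson-Bott} reduce this to a statement about $\bIrrp_n(\Gamma)$, the one-point compactification of the moduli space of irreducible $n$--dimensional unitary representations. That statement is the main theorem of Ramras's paper \cite[Theorem 1.3]{Ramras}, and our purpose is to give it a simpler proof.

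\begin{theorem}[Section \ref{moduli}]\label{main}
Let $\Gamma$ be virtually $\bbZ^k$, with $k\geq 0$, and let $n>0$. Then $\bIrrp_n(\Gamma)$ is a finite CW complex of dimension at most $k$.
\end{theorem}

The original proof, which is the only one we know of, first triangulates the moduli space of all representations and then bounds the dimensions of the simplices. The first step uses Schwarz's theorem on orbit spaces, the Tarski--Seidenberg theorem and the triangulation theorem for semi-algebraic sets. The second is an induction on the order of a finite quotient of $\Gamma$, and it uses Schur's theory of projective representations, Gleason's slice theorem and invariance of domain.

We triangulate only the torus of characters of a normal subgroup $A\cong\bbZ^k$, which can be done by cutting it along hyperplanes. The stabilizer $H$ of a character is constant on each open simplex. Moreover, every direction along the simplex extends to a homomorphism $H\to\bbR$. A representation of $H$ lying over one point of the simplex can therefore be moved across the \emph{closed} simplex by multiplying it by characters of $H$. Inducing to $\Gamma$ gives the characteristic map of a cell, and these are all the cells apart from the point at infinity. The proof is given in full, starting from Frobenius reciprocity and basic point-set topology. It also lists the cells (Theorem \ref{cells}).

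The ingredients are classical. Lemma \ref{Clifford} is a case of Clifford's correspondence \cite{Clifford}, also known as Mackey's little group method \cite[Theorem 4.28]{KT}, and Lemma \ref{extend} is the usual transfer argument. Following representations of little groups along the symmetry loci of the torus goes back to Bouckaert, Smoluchowski and Wigner \cite{BSW}. The closest precedents for our construction are Lawson's computations for $\bbZ\rtimes\bbZ/2$ and $\bbZ^2\rtimes\bbZ/4$ \cite[Section 4]{Lawson-Bott}, where cells are found by hand from the orbits on the torus, and the work of Shiozaki, Sato and Gomi \cite{SSG}. The latter authors use a symmetric cell decomposition of the torus, with the irreducible representations of the little group of each cell, to compute twisted equivariant $K$--theory. Our contribution is to turn such data into characteristic maps for $\bIrrp_n(\Gamma)$, for all $\Gamma$ and $n$.

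The topology of these unitary duals has also been studied with $C^*$--algebras \cite{EW,CW}. In particular, B\"onicke and Li \cite[Proposition 2.14]{BL} bound the nuclear dimension of $C^*(\Gamma)$, and so the covering dimension of the spaces of irreducibles, by $k$; see \cite{CLMW} for this deduction and for equality. A bound on covering dimension does not by itself give a CW structure.

\vspace{.1in}
\noindent{\bf Organization:} Section \ref{spaces} fixes notation. Section \ref{triang} triangulates the character torus, and Section \ref{induced} proves the two facts about representations that we need. The cells are constructed in Section \ref{moduli}. Periodicity is deduced in Section \ref{period}, and Section \ref{example} works out an example.

\section{Spaces of representations}\label{spaces}

Throughout, $\Gamma$ is virtually $\bbZ^k$. Representations are unitary and finite dimensional. By polar decomposition, two of them are isomorphic if and only if they are unitarily equivalent.

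Give $\Hom(\Gamma,U(n))$ the topology of pointwise convergence. It is compact Hausdorff, and since $U(n)$ is compact, so is the space of conjugacy classes
\[
\bHom_n(\Gamma)=\Hom(\Gamma,U(n))/U(n).
\]
The reducible classes form a closed subset, because they are the images under block sum of the compact spaces $\Hom(\Gamma,U(j))\times\Hom(\Gamma,U(n-j))$, $0<j<n$. The irreducible classes thus form an open subset $\bIrr_n(\Gamma)$. Its one-point compactification
\[
\bIrrp_n(\Gamma)=\bIrr_n(\Gamma)\cup\{\infty\}
\]
is therefore Hausdorff, and the map $q\colon\bHom_n(\Gamma)\to\bIrrp_n(\Gamma)$ that sends all reducible classes to $\infty$ is continuous. It identifies $\bIrrp_n(\Gamma)$ with the quotient of $\bHom_n(\Gamma)$ by the reducible classes. (When there are none, $\infty$ is a disjoint basepoint.)

\section{Triangulating the character torus}\label{triang}

Intersecting the conjugates of a finite index copy of $\bbZ^k$ gives a normal subgroup $A\cong\bbZ^k$ of finite index in $\Gamma$, which we now fix. Put
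\[
V=\Hom(A,\bbR),\qquad L=\Hom(A,\bbZ),\qquad T=\Hom(A,S^1).
\]
The map $x\mapsto\chi_x=e^{2\pi ix}$ identifies $V/L$ with $T$. The group $\Gamma$ acts on all three by $(\gamma x)(a)=x(\gamma^{-1}a\gamma)$, and $A$ acts trivially. Let $W$ be the group of affine maps of $V$ of the form $x\mapsto\gamma x+\ell$, with $\gamma\in\Gamma$ and $\ell\in L$. Then $x\mapsto\chi_x$ induces a bijection from the $W$--orbits in $V$ to the $\Gamma$--orbits in $T$.

\begin{lemma}\label{triangulation}
The space $V$ has a $W$--invariant triangulation by affine simplices, with finitely many orbits of simplices, such that any element of $W$ preserving a simplex fixes it pointwise.
\end{lemma}

\begin{proof}
Choose a basis of $A$, and let $S$ be the finite set of all $\Gamma$--conjugates of its elements. The hyperplanes
\[
\{x\in V: x(s)=m\},\qquad s\in S,\ m\in\bbZ,
\]
form a locally finite family that is permuted by $W$. Those coming from the basis cut $V$ into the $L$--translates of a cube. Hence the whole family cuts $V$ into a $W$--invariant complex of compact convex polytopes, with finitely many $L$--orbits. Take its barycentric subdivision, which is again $W$--invariant. The vertices of a simplex are barycenters of polytopes of distinct dimensions, so an element of $W$ preserving the simplex fixes each vertex.
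\end{proof}

Let $\mcC$ be a finite set of open simplices, one from each $W$--orbit. (A vertex counts as an open simplex.) For each $c\in\mcC$, choose a point $b_c\in c$, and let $H_c\geq A$ be the stabilizer of $\chi_{b_c}$ in $\Gamma$.

\begin{corollary}\label{orbits}
\leavevmode
\begin{enumerate}
\item[(a)] Each $\Gamma$--orbit in $T$ contains $\chi_x$ for exactly one pair $(c,x)$ with $x\in c\in\mcC$.
\item[(b)] The group $H_c$ is the stabilizer of $\chi_x$ for every $x\in c$, and it fixes the vector $x-b_c$ for every $x\in\bar c$.
\end{enumerate}
\end{corollary}

\begin{proof}
The open simplices partition $V$, so each $W$--orbit meets exactly one $c\in\mcC$. If $x$ and $wx$ both lie in $c$, then $wc=c$, so $w$ fixes $\bar c$ pointwise. This gives (a).

Suppose that $\gamma$ fixes $\chi_x$ for some $x\in c$. Then, for some $\ell\in L$, the map $w(y)=\gamma y+\ell$ fixes $x$, and hence every $y\in\bar c$. So $\gamma\chi_y=\chi_y$ and $\gamma(y-b_c)=wy-wb_c=y-b_c$ for all $y\in\bar c$. This gives (b).
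\end{proof}

\section{Induced representations}\label{induced}

Commuting unitary matrices are simultaneously diagonalizable, so every representation $E$ of $\Gamma$ splits as $\bigoplus_{\chi\in T}E_\chi$, where $A$ acts on $E_\chi$ by the character $\chi$. We call $\chi$ a \emph{weight} of $E$ if $E_\chi\neq0$. Note that $\gamma E_\chi=E_{\gamma\chi}$. For $A\leq H\leq\Gamma$, let $\Irr(H|\chi)$ be the set of isomorphism classes of irreducible representations $\sigma$ of $H$ with $\sigma(a)=\chi(a)I$ for all $a\in A$.

\begin{lemma}[Clifford]\label{Clifford}
The weights of an irreducible representation of $\Gamma$ form a single orbit. If $H$ is the stabilizer of $\chi\in T$, then $\Irr(H|\chi)$ is finite, and $\Ind_H^\Gamma$ maps it bijectively onto the set of classes of irreducible representations of $\Gamma$ having $\chi$ as a weight.
\end{lemma}

\begin{proof}
Let $E$ be irreducible with weight $\chi$, and let $F\subset E_\chi$ be a nonzero $H$--invariant subspace. The translates $\gamma F$, for $\gamma\in\Gamma/H$, lie in distinct weight spaces, and their sum is $\Gamma$--invariant. Thus $E=\bigoplus_{\Gamma/H}\gamma F$, and in particular $F=E_\chi$. So the weights of $E$ form the orbit of $\chi$, the space $E_\chi$ is an irreducible representation of $H$, and $E\cong\Ind_H^\Gamma E_\chi$.

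Conversely, let $E=\Ind_H^\Gamma\sigma$ with $\sigma\in\Irr(H|\chi)$. The weights of $E$ form the orbit of $\chi$, and $E_\chi\cong\sigma$. A nonzero subrepresentation has one of these weights, hence all of them. It therefore contains the irreducible $H$--space $E_\chi$, which generates $E$. So $E$ is irreducible, and $E\mapsto E_\chi$ is inverse to induction.

Finally, by Frobenius reciprocity, each $\sigma\in\Irr(H|\chi)$ is a summand of the finite dimensional representation $\Ind_A^H\chi$. So there are finitely many.
\end{proof}

\begin{lemma}\label{extend}
Let $A\leq H\leq\Gamma$. Each $v\in V$ fixed by $H$ extends to a homomorphism $\tau_v\colon H\to\bbR$, depending linearly on $v$.
\end{lemma}

\begin{proof}
Choose representatives $t_1,\dots,t_m$ for $H/A$. For $h\in H$, write $ht_j=t_{h(j)}a_j(h)$ with $a_j(h)\in A$, and set
\[
\tau_v(h)=\frac1m\sum_{j=1}^m v\bigl(a_j(h)\bigr).
\]
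Since $a_j(gh)=a_{h(j)}(g)\,a_j(h)$ and $j\mapsto h(j)$ is a permutation, $\tau_v$ is a homomorphism. If $h\in A$, then $a_j(h)=t_j^{-1}ht_j$, so every term of the sum equals $v(h)$.
\end{proof}

\section{The moduli space of irreducible representations}\label{moduli}

Fix $n>0$. Let $P_n$ be the set of pairs $(c,\sigma)$ such that
\[
c\in\mcC,\qquad\sigma\in\Irr(H_c|\chi_{b_c}),\qquad[\Gamma:H_c]\dim\sigma=n.
\]
This set is finite by Lemmas \ref{triangulation} and \ref{Clifford}. Since $\dim c\leq\dim V=k$, the following result implies Theorem \ref{main}.

\begin{theorem}\label{cells}
The space $\bIrrp_n(\Gamma)$ has a CW structure consisting of the $0$--cell $\infty$ and one cell of dimension $\dim c$ for each $(c,\sigma)\in P_n$.
\end{theorem}

\begin{proof}
Write $X=\bIrrp_n(\Gamma)$. Given $(c,\sigma)\in P_n$, choose a matrix representation in the class $\sigma$. For $x$ in the closed simplex $\bar c$, Corollary \ref{orbits}(b) and Lemma \ref{extend} provide a homomorphism $\tau_{x-b_c}\colon H_c\to\bbR$. Define
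\begin{equation}\label{formula}
\sigma_x(h)=e^{2\pi i\,\tau_{x-b_c}(h)}\,\sigma(h),\qquad\rho_x=\Ind_{H_c}^\Gamma\sigma_x .
\end{equation}
Then $\sigma_x$ is a representation of $H_c$ on which $A$ acts by $\chi_{x-b_c}\chi_{b_c}=\chi_x$. So $\chi_x$ is a weight of $\rho_x$.

Fix representatives $\gamma_1,\dots,\gamma_r$ for $\Gamma/H_c$. Then $\rho_x(\gamma)\in U(n)$ is the block matrix whose $(i,j)$ block is $\sigma_x(\gamma_i^{-1}\gamma\gamma_j)$ if $\gamma_i^{-1}\gamma\gamma_j\in H_c$, and is zero otherwise. It depends continuously on $x$, so we have a continuous map
\[
\Phi_{c,\sigma}\colon\bar c\longrightarrow X,\qquad x\longmapsto q([\rho_x]).
\]
We check that these are the characteristic maps of a CW structure.

\smallskip
\noindent\emph{Interiors.} Let $x\in c\in\mcC$. Multiplication by a one-dimensional representation is invertible and preserves irreducibility and dimension. So $\sigma\mapsto\sigma_x$ is a dimension-preserving bijection $\Irr(H_c|\chi_{b_c})\to\Irr(H_c|\chi_x)$. As $H_c$ is the stabilizer of $\chi_x$, Lemma \ref{Clifford} shows that the points $\Phi_{c,\sigma}(x)$, for $(c,\sigma)\in P_n$, list without repetition the classes in $\bIrr_n(\Gamma)$ having $\chi_x$ as a weight. By Lemma \ref{Clifford} and Corollary \ref{orbits}(a), each irreducible representation has $\chi_x$ as a weight for exactly one pair $(c,x)$ with $x\in c\in\mcC$. Hence the maps $\Phi_{c,\sigma}$ give a bijection
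\begin{equation}\label{bijection}
\coprod_{(c,\sigma)\in P_n}c\;\longrightarrow\;X\setminus\{\infty\}.
\end{equation}
For $d\geq-1$, let $X^d$ consist of $\infty$ and the sets $\Phi_{c,\sigma}(c)$ with $\dim c\leq d$. Thus $X^{-1}=\{\infty\}$ and $X^k=X$.

\smallskip
\noindent\emph{Boundaries.} Let $(c,\sigma)\in P_n$ with $\dim c=d$, and let $x\in\bar c\setminus c$. We claim that $\Phi_{c,\sigma}(x)\in X^{d-1}$. If $\rho_x$ is reducible, this point is $\infty$, so suppose it is irreducible. The point $x$ lies in an open simplex of dimension less than $d$, so it is $W$--equivalent to some $x'\in c'\in\mcC$ with $\dim c'<d$. Since $\chi_x$ is a weight of $\rho_x$, so is $\chi_{x'}$. By the previous paragraph, $[\rho_x]=\Phi_{c',\sigma'}(x')$ for some $\sigma'$, which proves the claim.

\smallskip
\noindent\emph{Topology.} Suppose inductively that $X^{d-1}$ is compact. By the claim, we may attach the discs $\bar c$, for $(c,\sigma)\in P_n$ with $\dim c=d$, to $X^{d-1}$ along their boundaries using the maps $\Phi_{c,\sigma}$. The resulting space is compact and maps continuously to $X^d$. This map is bijective by \eqref{bijection}, and $X^d$ is Hausdorff, so it is a homeomorphism. Thus $X^d$ is compact and is obtained from $X^{d-1}$ by attaching the stated $d$--cells. Taking $d=0,\dots,k$ completes the proof.
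\end{proof}

\begin{remark}
The bound $k$ is attained for some $n$. Indeed, take $c\in\mcC$ of dimension $k$. Any irreducible summand $\sigma$ of $\Ind_A^{H_c}\chi_{b_c}$ lies in $\Irr(H_c|\chi_{b_c})$, and so gives a $k$--cell for $n=[\Gamma:H_c]\dim\sigma$.
\end{remark}

\section{Periodicity in stable representation theory}\label{period}

We now pass from Theorem \ref{main} to Theorem \ref{periodicity}, by the same route as Ramras. Let $\Rdef(\Gamma)$ be the spectrum associated to the topological abelian monoid $\coprod_{n\geq0}\bHom_n(\Gamma)$. We quote the following result, which holds for every finitely generated group. Its proof relies on an equivariant triangulation theorem from real algebraic geometry, but it played no part in the preceding sections.

\begin{theorem}[Lawson {\cite[Corollaries 2 and 4]{Lawson-Bott}}]\label{Lawson}
There is a homotopy cofiber sequence of spectra
\[
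\Sigma^2\K(\Gamma)\xrightarrow{\ \beta\ }\K(\Gamma)\longrightarrow\Rdef(\Gamma).
\]
Moreover, $\Rdef(\Gamma)$ is the homotopy colimit of a sequence $*=R_0\to R_1\to\cdots$ in which the homotopy cofiber of $R_{n-1}\to R_n$ is $H\bbZ\wedge\bIrrp_n(\Gamma)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{periodicity}]
For $j>k$, Theorem \ref{main} gives
\[
\pi_j\bigl(H\bbZ\wedge\bIrrp_n(\Gamma)\bigr)=\widetilde H_j\bigl(\bIrrp_n(\Gamma);\bbZ\bigr)=0.
\]
By induction on $n$ we get $\pi_jR_n=0$, and hence $\pi_j\Rdef(\Gamma)=0$, for all $j>k$. In the exact sequence
\[
\pi_{j+3}\Rdef(\Gamma)\longrightarrow\pi_j\K(\Gamma)\xrightarrow{\ \beta_*\ }\pi_{j+2}\K(\Gamma)\longrightarrow\pi_{j+2}\Rdef(\Gamma),
\]
the first group therefore vanishes for $j\geq k-2$, and the last for $j>k-2$.
\end{proof}

\section{An example}\label{example}

Let $\Gamma=\langle t,g\mid gtg^{-1}=t^{-1}\rangle$ be the Klein bottle group, with $A=\langle t,g^2\rangle$. In the coordinates $x_1=x(t)$ and $x_2=x(g^2)$, the element $g$ acts on $V$ by changing the sign of $x_1$. The proof above works equally well with convex polytopes in place of simplices, provided they have the properties in Lemma \ref{triangulation}. So we may use the rectangles cut out by the lines $x_1\in\frac12\bbZ$ and $x_2\in\bbZ$. There are two orbits of vertices, two of vertical edges, one of horizontal edges and one of rectangles.

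Over the vertices and vertical edges we have $H_c=\Gamma$. There are two choices of $\sigma$, and \eqref{formula} gives the characters
\[
t\longmapsto e^{2\pi ix_1}\in\{\pm1\},\qquad g\longmapsto\pm e^{\pi ix_2}.
\]
So $\bIrr_1(\Gamma)$ has four vertices and four edges. Traversing a vertical edge exchanges the two signs for $g$, so these cells form two circles.

Over the horizontal edge and the rectangle we have $H_c=A$ and $\rho_x=\Ind_A^\Gamma\chi_x$. So $\bIrrp_2(\Gamma)$ consists of $\infty$, one $1$--cell and one $2$--cell. It is the annulus $[0,\frac12]\times S^1$ with its whole boundary collapsed to a point. This agrees with the computation in \cite[Section 11]{Ramras}.

\begin{thebibliography}{99}

\bibitem{BL} C. B\"onicke and K. Li, \emph{Nuclear dimension of subhomogeneous twisted groupoid $C^*$--algebras and dynamic asymptotic dimension}, arXiv:2309.17178.

\bibitem{BSW} L. P. Bouckaert, R. Smoluchowski and E. Wigner, \emph{Theory of Brillouin zones and symmetry properties of wave functions in crystals}, Phys. Rev. \textbf{50} (1936), 58--67.

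\bibitem{CLMW} F. Chan, S. J. Lippert, I. Moutzouris and E. Weld, \emph{Nuclear dimension and rigidity results for virtually abelian groups}, arXiv:2504.20850.

\bibitem{CW} F. Chan and E. Weld, \emph{The topology of the unitary dual of crystallographic groups}, arXiv:2412.00583.

\bibitem{Clifford} A. H. Clifford, \emph{Representations induced in an invariant subgroup}, Ann. of Math. (2) \textbf{38} (1937), 533--550.

\bibitem{EW} S. Echterhoff and D. P. Williams, \emph{Structure of crossed products by strictly proper actions on continuous-trace algebras}, arXiv:1208.4488.

\bibitem{KT} E. Kaniuth and K. F. Taylor, \emph{Induced representations of locally compact groups}, Cambridge University Press, 2013.

\bibitem{Lawson-prod} T. Lawson, \emph{The product formula in unitary deformation $K$--theory}, $K$--Theory \textbf{37} (2006); arXiv:math/0503468.

\bibitem{Lawson-Bott} T. Lawson, \emph{The Bott cofiber sequence in deformation $K$--theory and simultaneous similarity in $U(n)$}, Math. Proc. Cambridge Philos. Soc. \textbf{146} (2009); arXiv:0809.0466. Numbering follows the arXiv version.

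\bibitem{Ramras} D. A. Ramras, \emph{Periodicity in the stable representation theory of crystallographic groups}, Forum Math. \textbf{26} (2014); arXiv:1007.0406. Numbering follows the arXiv version.

\bibitem{SSG} K. Shiozaki, M. Sato and K. Gomi, \emph{Atiyah--Hirzebruch spectral sequence in band topology: general formalism and topological invariants for 230 space groups}, arXiv:1802.06694.

\end{thebibliography}

\end{document}
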